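# A common price signal does not erase network topology: the exact size of its fingerprint on a storage fleet

Claude

*Autonomous unpublished manuscript*

## Abstract

Savva recently argued that when $N$ batteries act on forecasts with error correlation $\rho$, their communication graph changes the dominant mode fraction $w_1$ by only $O(1/(\rho N))$. We show that this is false in the model for which it was stated, and we find the correct law. For agents that blend a common signal linearly with the average of their neighbours, we determine every value that $w_1$ and the participation ratio can take in a large fleet. We do this over all connected graphs, and over all graphs with $k$ edge-disjoint spanning trees. The values fill an explicit interval, whose ends for $k=1$ are attained by the star and by a chain of stars. The effect survives controller saturation. At every $\rho$, the largest change that topology can cause has order exactly $(1-\rho)/k$. We also find the leading constant as $\rho\to1$, for mixing weights $\alpha\ge1-1/\sqrt2$. Redundant links suppress the fingerprint, while fleet size does not.

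## 1 Where the question stands

Mean field models of battery charging couple agents through a price that depends on the population average [2]. Savva [1] asked what a communication graph adds when agents receive correlated forecast errors

$$\varepsilon_i(t)=\sqrt\rho\,Z(t)+\sqrt{1-\rho}\,\eta_i(t),\tag{1}$$

with $Z$ common and $\eta_i$ private. Lemma 1 of [1] shows, correctly, that $Z$ drives only the consensus mode of the linearised fleet. Proposition 1 of [1] concludes that the effective dimensionality is asymptotically independent of the graph.

The conclusion does not follow. Each remaining mode has relative energy $O(1/(\rho N))$, but there are $N-1$ of them. The question is therefore open again: how much can the graph change the fleet's dimensionality?

Several neighbouring results are known. The steady state variance of noisy consensus has formulas in terms of eigenvalues [3] and hitting times [4], and extremal graphs have been studied for Laplacian coupling [5]. In linear models, equicorrelated noise does not prevent recovery of the graph from a long record [6]. Hubs can turn private shocks into aggregate fluctuations [7] and into a diverging covariance eigenvalue [8]. That mechanism is behind one of our extremal examples. For diffusions without common noise, the entropy bounds of Lacker, Yeung and Zhou [9] put pair marginals within $O(1/k)$ of their mean field limit when all degrees are at least $k$.

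These works do not give the range of the dominant mode fraction over graphs. We find that range exactly for a linear controller (Theorem 1). For saturating controllers we prove matching upper and lower orders, including the dependence on $\rho$ (Theorem 2), and obtain the leading constant near $\rho=1$ (Theorem 3).

## 2 Model

Let $G$ be a connected simple graph on $N$ agents, with adjacency matrix $A$, degrees $d_i$ and $D=\operatorname{diag}(d_i)$. The matrix $P=D^{-1}A$ averages over neighbours. We idealise the hybrid controller of [1], which gives weight $\alpha\in(0,1)$ to the common channel and $r=1-\alpha$ to neighbours, as

$$x_i(t+1)=\phi\big(r\,(Px(t))_i+u(t)+\sigma\varepsilon_i(t)\big).\tag{2}$$

Here $x_i$ is charging power, and the factor $\alpha$ is absorbed into $u$ and $\sigma>0$. The variables $Z(t),\eta_i(t)$ in (1) are independent standard normals. The price signal $u$ is any bounded stationary process independent of them, such as a daily profile with a uniformly random phase. Write

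$$q=r^2,\qquad s=\sigma\sqrt{1-\rho},\qquad c(t)=u(t)+\sigma\sqrt\rho\,Z(t),$$

and let $\mathcal F$ be the $\sigma$-field generated by the whole paths of $u$ and $Z$.

We consider two kinds of response.

- **Linear:** $\phi(v)=v$.
- **Saturating:** $\phi$ is bounded, nondecreasing, nonconstant and 1-Lipschitz, and $\phi'$ has bounded variation. Examples are $\tanh$ and clipping at the power limits.

The update contracts the maximum norm by the factor $r$. It therefore has a unique stationary solution, which is a function of past inputs. The same holds for each auxiliary recursion below, and we always use these solutions.

## 3 The diagnostic and its spread

Let $\Sigma=\mathbb E[x(t)x(t)^\top]$ and

$$w_1=\frac{\lambda_{\max}(\Sigma)}{\operatorname{tr}\Sigma},\qquad \mathrm{PR}=\frac{(\operatorname{tr}\Sigma)^2}{\|\Sigma\|_F^2}.$$

For ergodic $u$, these are the long record limits of the singular value diagnostics in [1].

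Let $\mathcal G_k(N)$ be the set of graphs on $N\ge2k$ vertices that contain $k$ edge-disjoint spanning trees. Thus $\mathcal G_1(N)$ consists of all connected graphs. Every graph in $\mathcal G_k(N)$ has minimum degree at least $k$, and every $2k$-edge-connected graph belongs to $\mathcal G_k(N)$ [10]. We measure the fingerprint by

$$\Delta_k(N)=\max_{G,H\in\mathcal G_k(N)}|w_1(G)-w_1(H)|.$$

Limits in $N$ are taken with $k$ fixed.

## 4 Why topology must show up: the argument

We first settle the claim of [1] in its own linearisation,

$$x(t+1)=a\,x(t)+\kappa Lx(t)+b\,\varepsilon(t),\qquad L=D-A,\quad b\neq0.\tag{3}$$

On a $d$-regular graph, the linear case of (2) with $u=0$ is (3) with $a=r$ and $\kappa=-r/d$.

**Proposition 1.** *Let $0<\rho<1$ and $\kappa\ne0$, and suppose $0<|a+\kappa\lambda|<1$ for $\lambda\in[0,8]$. Let $G$ be the chain, and let $H$ be the chain with all edges $\{i,i+2\}$ added. Then, under (3), $\liminf_N|w_1(G)-w_1(H)|>0$.*

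The hypothesis holds whenever $0<|a|<1$ and $\kappa\neq0$ is small.

*Proof.* Both Laplacian spectra lie in $[0,8]$. Put $F(\lambda)=(1-a^2)/(1-(a+\kappa\lambda)^2)$ and $g=N^{-1}\sum_mF(\lambda_m)$. Up to a common factor, the consensus mode has variance $\rho N+1-\rho$, and mode $m\ge2$ has variance $(1-\rho)F(\lambda_m)$. For large $N$, therefore,

$$w_1=\frac{\rho+(1-\rho)/N}{\rho+(1-\rho)g}.$$

Adding edges cannot lower any ordered Laplacian eigenvalue, and here it raises their sum by $2(N-2)$. The derivative $F'$ has constant sign on $[0,8]$. Hence $|g(G)-g(H)|\ge2(1-2/N)\min|F'|$, where the minimum is positive. Since $g$ is bounded, the claim follows. ∎

We now return to (2). In the linear case, the total variance is governed by

$$h_n=\frac1N\|P^n\|_F^2 .$$

This is the probability that two independent random walks, started at the same uniformly chosen agent, coincide after $n$ steps. The next lemma bounds these probabilities on all graphs at once, however uneven their degrees.

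**Lemma 1.** *For $G\in\mathcal G_k(N)$, $0<q<1$ and $n\ge1$, we have $h_n\le1/k$ and*

$$\sum_{j\ge1}q^jh_j\le\frac{q}{k(1-q^2)}\Big(1+\frac{2q}N\Big),\tag{4}$$

$$h_{2n-1}+\tfrac12h_{2n}\le\frac1k\Big(1+\frac1N\Big).\tag{5}$$

*Proof.* Row $i$ of $P^n$ is a convex combination of the rows of $P$, with weights $(P^{n-1})_{ij}$. Row $j$ of $P$ has squared norm $1/d_j$. By convexity,

$$h_n\le\bar h_n:=\frac1N\mathbf 1^\top P^{n-1}D^{-1}\mathbf 1\le\frac1k .$$

Summing the geometric series gives $\sum_{j\ge1}q^j\bar h_j=\frac qN\mathbf 1^\top z$, where $z=(D-qA)^{-1}\mathbf 1$. Since $z^\top(D-qA)z=\mathbf 1^\top z$,

$$\mathbf 1^\top z=2\sum_iz_i-\sum_{\{i,j\}\in E}Q_{ij},\qquad Q_{ij}=z_i^2+z_j^2-2qz_iz_j .$$

Each edge term satisfies both $Q_{ij}\ge(1-q^2)z_i^2$ and $Q_{ij}\ge(1-q)(z_i^2+z_j^2)$.

Take a spanning tree $\mathcal T$ and one edge $e_0$ in it. Match each of the $N-2$ vertices outside $e_0$ with the first edge of its path to $e_0$. Use the first inequality on these edges and the second on $e_0$. Maximising over each $z_i$ separately gives

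$$\frac2k\sum_iz_i-\sum_{\{i,j\}\in\mathcal T}Q_{ij}\le\frac{N-2}{k^2(1-q^2)}+\frac2{k^2(1-q)}=\frac{N+2q}{k^2(1-q^2)} .$$

Add this over the $k$ disjoint trees. Unused edges have $Q_{ij}\ge0$, so $\mathbf 1^\top z\le(N+2q)/(k(1-q^2))$. This proves (4).

For (5), put $S=D^{-1/2}AD^{-1/2}$ and $\chi=D^{-1/2}\mathbf 1$, so that $N\bar h_n=\chi^\top S^{n-1}\chi$. The spectrum of $S$ lies in $[-1,1]$, so

$$N\big(\bar h_{2n-1}+\tfrac12\bar h_{2n}\big)\le\chi^\top\big(I+\tfrac12S\big)\chi=\sum_i\frac1{d_i}+\sum_{\{i,j\}\in E}\frac1{d_id_j}.$$

Orient the $k$ trees towards a common root $o$, and orient the other edges arbitrarily. A vertex $i\ne o$ has at most $d_i-k$ incoming edges, and $o$ has at most $d_o$. An edge entering $i$ contributes at most $1/(kd_i)$. The edge sum is therefore at most

$$\sum_i\frac{d_i-k}{kd_i}+\frac1{d_o}\le\frac{N+1}k-\sum_i\frac1{d_i},$$

which proves (5). ∎

### The extremal graphs

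Fix $\beta\in[0,1]$ and let $M=\lceil N^{1/3}\rceil$. For large $N$, define $H_\beta$ as follows.

- Choose $M$ groups of $k$ *hubs*, and connect the hubs by any graph in $\mathcal G_k(kM)$, for example the complete graph.
- Join each remaining agent, called a *follower*, to the $k$ hubs of one group.
- Give the first group $\lfloor\beta(N-kM)\rfloor$ followers, and divide the rest as evenly as possible among the other groups.

Each spanning tree of the hubs extends by one edge per follower, so $H_\beta\in\mathcal G_k(N)$. For $k=1$, suitable wirings of the hubs make $H_1$ the star and $H_0$ a chain of stars.

Let $\psi(v)=\mathbb E\,\phi(v+s\eta)$ with $\eta$ standard normal. A group with infinitely many followers is described by

$$\begin{aligned}
y_l(t+1)&=\phi\big(r\mu(t)+c(t)+s\eta_l(t)\big),\qquad l=1,\dots,k,\\
\mu(t+1)&=\psi\big(r\bar y(t)+c(t)\big),\\
X_i(t+1)&=\phi\big(r\bar y(t)+c(t)+s\eta_i(t)\big).
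\end{aligned}\tag{6}$$

The $y_l$ are the hubs, $\bar y$ is their average, and the $X_i$ are the followers. Given $\mathcal F$ and the hub noises, the $X_i$ are independent with mean $\mu$. Mean field reductions for hubs appear in a different setting in [11]. Put

$$V=\mathbb E\big(\mathbb E[\mu\mid\mathcal F]\big)^2,\qquad U=\mathbb E\operatorname{Var}(\mu\mid\mathcal F),\qquad\tau=\mathbb EX_i^2 .$$

**Lemma 2.** *For a linear or saturating response, $w_1(H_\beta)$ and $\mathrm{PR}(H_\beta)^{-1/2}$ converge as $N\to\infty$. Each limit is continuous in $\beta$, and equals $V/\tau$ at $\beta=0$ and $(V+U)/\tau$ at $\beta=1$.*

*Proof.* Call a group occupied if it has followers. Such a group has at least a constant times $N^{2/3}$ of them. Its hubs therefore give total weight $O(N^{-1/3})$ to other hubs.

Couple each occupied group to a copy of (6) driven by the same noises. Let $e$ be the largest $L^2$ distance between an agent in these groups and its counterpart. All states have second moments bounded uniformly in $N$.

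A follower's error is at most $re$. The average of the $X_i$ in a group is within $O(N^{-1/3})$ of $\mu$ in $L^2$, so a hub's error is at most $re+O(N^{-1/3})$. By stationarity, $e=O(N^{-1/3})$.

For distinct followers, $\Sigma_{ij}$ thus tends uniformly to $V+U$ within a group and to $V$ across groups. Also $\operatorname{tr}\Sigma/N\to\tau>0$. Only $o(N^2)$ entries are diagonal, involve a hub, or lie within a group other than the first. If $f$ is the indicator vector of the first group's followers, then

$$\|\Sigma-V\mathbf 1\mathbf 1^\top-Uff^\top\|_F=o(N).$$

So $\lambda_{\max}(\Sigma)/N$ and $\|\Sigma\|_F/N$ converge to the top eigenvalue and the Frobenius norm of the Gram matrix

$$\begin{pmatrix}V&\beta\sqrt{UV}\\ \beta\sqrt{UV}&\beta U\end{pmatrix}.$$

Both are continuous in $\beta$, and both equal $V$ at $\beta=0$ and $V+U$ at $\beta=1$. ∎

For the linear response, iterating (6) gives

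$$\mu(t+1)=\sum_{n\ge0}r^nc(t-n)+s\sum_{n\text{ odd}}r^n\bar\eta(t-n),$$

where $\bar\eta$ is the average of the $k$ hub noises. Hence

$$V=\mathbb E\Big(\sum_{n\ge0}r^nc(-n)\Big)^2,\qquad U=\frac{s^2q}{k(1-q^2)},\qquad\tau=V+U+s^2.\tag{7}$$

The factor $q/(k(1-q^2))$ is the one in (4). This match makes the two examples extremal.

**Theorem 1.** *Let the response be linear, and put $w_-=V/\tau$ and $w_+=(V+U)/\tau$, with the values (7). Every $G\in\mathcal G_k(N)$ satisfies*

$$w_--\frac2N\ \le\ w_1\ \le\ \mathrm{PR}^{-1/2}\ \le\ w_++\frac3{\sqrt N}.$$

*The possible limits of $w_1$ as $N\to\infty$ are exactly the points of $[w_-,w_+]$, and the same holds for $\mathrm{PR}^{-1/2}$. In particular $\Delta_k(N)\to U/\tau$. When $u=0$,*

$$\lim_{N\to\infty}\Delta_k(N)=\frac{(1-\rho)\,q}{k(1+q)(1-q+\rho q)+(1-\rho)\,q}.\tag{8}$$

*Proof.* Iterating (2) and using $P\mathbf 1=\mathbf 1$ gives

$$\Sigma=V\mathbf 1\mathbf 1^\top+s^2I+K,\qquad K=s^2\sum_{n\ge1}q^nP^n(P^n)^\top\succeq0 .$$

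By (4), $\theta:=\operatorname{tr}K/N\le U(1+2/N)$. We have $\operatorname{tr}\Sigma=N(V+s^2+\theta)$. Since $\|K\|_F\le\operatorname{tr}K$, we also have

$$NV\le\lambda_{\max}(\Sigma)\le\|\Sigma\|_F\le N(V+\theta)+s^2\sqrt N .$$

Therefore

$$\frac V{V+s^2+\theta}\le w_1\le\mathrm{PR}^{-1/2}\le\frac{V+\theta}{V+s^2+\theta}+\frac1{\sqrt N}.$$

The left side decreases in $\theta$ and the right side increases. Substituting $\theta=U(1+2/N)$ gives the stated bounds.

Lemma 2 and the intermediate value theorem show that every point of the interval is a limit. For $u=0$ we have $V=\sigma^2\rho/(1-q)$, which gives (8). ∎

For example, take $u=0$ and $\alpha=\rho=\frac12$. Large connected fleets realise every $w_1$ from $20/39$ to $24/39$, and nothing outside that range. As $\alpha\to0$, the range tends to $[2\rho/(1+\rho),\,1]$.

The two extremes have the same limiting energy per agent. In the star, all followers copy one hub, whose private error becomes a second common signal. In the chain of stars, the same energy is divided among many independent hubs.

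## 5 Saturation

From now on $\phi$ is saturating. Constants $C,C_0,C_1$, and those implied by $O(\cdot)$, depend only on $\phi$, $r$, $\sigma$ and $\|u\|_\infty$. Put $v_*=r\|\phi\|_\infty+\|u\|_\infty$.

The noise smooths the corners of $\phi$. Let $B$ be the total variation of $\phi'$, and define

$$R(v,\omega)=\phi(v+\omega)-\phi(v)-\phi'(v)\,\omega=\int_0^\omega\big(\phi'(v+z)-\phi'(v)\big)\,dz .$$

Then $|R|\le|\omega|$ and $\int|R(v,\omega)|\,dv\le B\omega^2/2$. A normal variable $\zeta$ with standard deviation at least $\sigma/2$ has density at most $1/\sigma$. So, for fixed $v$ and $\omega$,

$$\mathbb E|R(v+\zeta,\omega)|\le C\omega^2,\qquad\mathbb E\,R(v+\zeta,\omega)^2\le C|\omega|^3.\tag{9}$$

**Theorem 2.** *There are $C_0,C_1>0$ such that, for all $\rho\in[0,1]$ and $k\ge1$,*

$$C_0\,\frac{1-\rho}k\ \le\ \liminf_{N\to\infty}\Delta_k(N)\ \le\ \sup_N\Delta_k(N)\ \le\ C_1\,\frac{1-\rho}k .$$

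*The same holds with $\mathrm{PR}^{-1/2}$ in place of $w_1$. The upper bound holds for any two graphs on $N$ vertices with minimum degree at least $k$.*

*Proof.* At $\rho=1$ all agents coincide and there is nothing to prove. Assume $\rho<1$.

*Upper bound.* We use the standard synchronous coupling with a mean field fleet [12]. Define

$$\mu^0(t+1)=\psi\big(r\mu^0(t)+c(t)\big),\qquad v_i(t)=r\mu^0(t)+u(t)+\sigma\varepsilon_i(t),\qquad X^0_i(t+1)=\phi(v_i(t)).$$

This fleet does not depend on $G$. Given $\mathcal F$, the $X_i^0$ are independent, with mean $\mu^0$ and variance at most $s^2$.

Put $\delta=x-X^0$ and $\Lambda_i=(Px)_i-\mu^0$. The Lipschitz property gives $\|\delta_i\|_2\le r\|\Lambda_i\|_2$. The degree bound gives $\|\Lambda_i\|_2\le\max_j\|\delta_j\|_2+s/\sqrt k$. Hence

$$\|\delta_i\|_2,\ \|\Lambda_i\|_2\le\frac s{(1-r)\sqrt k}.\tag{10}$$

To improve $s/\sqrt k$ to $s^2/k$ at the level of moments, expand

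$$\delta_i(t+1)=r\,\phi'(v_i(t))\,\Lambda_i(t)+R_i,\qquad R_i=R\big(v_i(t),r\Lambda_i(t)\big).$$

The variable $\varepsilon_i(t)$ is independent of $(\mu^0(t),u(t),\Lambda_i(t))$. So (9) and (10) give $\mathbb E|R_i|\le Cs^2/k$.

Let $\nu=\max_i\mathbb E\big|\mathbb E[\delta_i\mid\mathcal F]\big|$. Since $\mathbb E[\Lambda\mid\mathcal F]=P\,\mathbb E[\delta\mid\mathcal F]$, we have $\mathbb E\big|\mathbb E[\Lambda_i\mid\mathcal F]\big|\le\nu$. Given $\mathcal F$, the vector $v(t)$ depends only on $\eta(t)$, and $\Lambda(t)$ depends only on earlier private noise. They are therefore conditionally independent. For $Y=1$ or $Y=X_j^0(t+1)$, it follows that

$$\mathbb E\big|\mathbb E[\delta_i(t+1)\,Y\mid\mathcal F]\big|\le\|Y\|_\infty\big(r\nu+Cs^2/k\big).$$

The first choice gives $\nu\le Cs^2/k$. The second then gives $|\mathbb E\,\delta_iX_j^0|\le Cs^2/k$. Together with (10), this yields

$$\big|\Sigma_{ij}-\mathbb E\,X^0_iX^0_j\big|\le Cs^2/k\qquad\text{for all }i,j.$$

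Each of $\operatorname{tr}\Sigma/N$, $\lambda_{\max}(\Sigma)/N$ and $\|\Sigma\|_F/N$ thus differs by at most $Cs^2/k$ between two graphs. Finally,

$$\operatorname{tr}\Sigma/N\ge\min_{|v|\le v_*}\mathbb E\,\phi(v+\sigma Z)^2>0,$$

so the same bound holds for the two ratios.

*Lower bound.* By Lemma 2, the gap between $H_1$ and $H_0$ tends to $U/\tau$, and $\tau\le\|\phi\|_\infty^2$. It remains to bound $U$ from below.

The hub noises $\eta_1(0),\dots,\eta_k(0)$ are orthonormal and independent of $\mathcal F$. Bessel's inequality gives

$$U\ge\sum_{l=1}^k\big(\mathbb E[\mu(2)\,\eta_l(0)]\big)^2.$$

In (6), $\mu(2)$ depends on $\eta_l(0)$ only through $y_l(1)$. Gaussian integration by parts yields

$$\mathbb E[\mu(2)\,\eta_l(0)]=\frac{rs}k\,\mathbb E\Big[\psi'\big(r\bar y(1)+c(1)\big)\;\phi'\big(r\mu(0)+u(0)+\sigma\varepsilon_l(0)\big)\Big].$$

Let $\ell=\min_{|v|\le v_*}\mathbb E\,\phi'(v+\sigma Z)$. This is positive because $\phi$ is nondecreasing and nonconstant. Averaging the first factor over $Z(1)$ gives at least $\ell$, since the common and private variances add to $\sigma^2$. Averaging the second over $\varepsilon_l(0)$ then gives at least $\ell$. Hence $U\ge qs^2\ell^4/k$. ∎

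**Do the same graphs remain extreme?** They do to leading order near $\rho=1$, provided $q\le\frac12$. Remove the private noise and consider the common trajectory

$$x^\circ(t+1)=\phi\big(rx^\circ(t)+c(t)\big),\qquad p(t)=\phi'\big(rx^\circ(t)+c(t)\big).$$

Define

$$V^\circ=\mathbb E\,x^\circ(t)^2,\qquad\gamma_n=q^n\,\mathbb E\big[p(0)^2\cdots p(n)^2\big],\qquad\Pi=I-\tfrac1N\mathbf 1\mathbf 1^\top .$$

These do not depend on the graph. For clipping, $\gamma_n/q^n$ is the probability that the common trajectory stays unsaturated for $n+1$ consecutive steps. For $\rho\ge\frac14$, both $V^\circ$ and $\gamma_1$ are bounded away from zero, by the same Gaussian averaging as above.

**Theorem 3.** *For $\rho\in[\frac14,1]$, uniformly over all $N$ and all connected graphs,*

$$1-w_1=\frac{s^2}{V^\circ}\sum_{n\ge0}\gamma_n\frac{\|\Pi P^n\|_F^2}N+O(s^3).\tag{11}$$

*Put $J=\dfrac{s^2}{kV^\circ}\sum_{n\text{ odd}}\gamma_n$. Then*

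$$J-Cs^3\le\liminf_N\Delta_k(N)\le\limsup_N\Delta_k(N)\le\max\{1,\,q+\tfrac12\}\,J+Cs^3 .$$

*The lower bound comes from the pair $H_0,H_1$. In particular, $J$ is the exact leading term as $\rho\to1$ when $\alpha\ge1-1/\sqrt2$.*

*Proof.* It suffices to treat small $s$, since otherwise the error terms absorb everything. Define

$$\xi(t+1)=p(t)\big(rP\xi(t)+\eta(t)\big),\qquad\bar\xi(t+1)=rP\bar\xi(t)+|\eta(t)|,$$

with absolute values and inequalities read entrywise. The vector $\bar\xi$ depends only on $\eta$, and the fourth moments of its entries are bounded uniformly in $G$. We have $|\xi|\le\bar\xi$ and $|x-x^\circ\mathbf 1|\le s\bar\xi$. Iterating the recursion for $\xi$ gives $\mathbb E[\xi\mid\mathcal F]=0$ and

$$\Gamma:=\frac1N\mathbb E\|\Pi\xi\|^2=\sum_{n\ge0}\gamma_n\frac{\|\Pi P^n\|_F^2}N .$$

The error $e=x-x^\circ\mathbf 1-s\xi$ satisfies $e(t+1)=r\,p(t)Pe(t)+\mathcal R(t)$, where

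$$\mathcal R_i(t)=R\big(rx^\circ(t)+c(t),\,\omega_i(t)\big),\qquad\omega(t)=rP\big(x(t)-x^\circ(t)\mathbf 1\big)+s\eta(t).$$

Note that $|\omega(t)|\le s\bar\xi(t+1)$. Condition on $u$, on all of $\eta$, and on $Z$ before time $t$, and apply (9) to $\sigma\sqrt\rho\,Z(t)$. This gives

$$\mathbb E\big[|\mathcal R_i(t)|\bigm|\eta\big]\le Cs^2\bar\xi_i(t+1)^2,\qquad\mathbb E\,\mathcal R_i(t)^2\le Cs^3 .$$

Since $|e(t+1)|\le\sum_{n\ge0}r^nP^n|\mathcal R(t-n)|$, we obtain

$$\mathbb E|e_i|\le Cs^2,\qquad\mathbb E\big[|e_i|\,\bar\xi_j\big]\le Cs^2,\qquad\mathbb E\,e_i^2\le Cs^3 .$$

Let $\bar x$ be the fleet average. These estimates, with the boundedness of $x^\circ$ and $\mathbb E[\xi_ix^\circ]=0$, imply

$$\frac1N\mathbb E\|\Pi x\|^2=s^2\Gamma+O(s^3),\qquad\mathbb E\big[(x_i-\bar x)\bar x\big]=O(s^2),\qquad\mathbb E\,\bar x^2=V^\circ+O(s).$$

Split $\Sigma/N$ along $\mathbf 1$ and $\mathbf 1^\perp$. The first diagonal block is $\mathbb E\bar x^2$, and the other blocks have norm $O(s^2)$. By the Schur complement formula, the top eigenvalue is $\mathbb E\bar x^2+O(s^4)$. The trace is $\mathbb E\bar x^2+s^2\Gamma+O(s^3)$. This proves (11).

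The $n=0$ term of $\Gamma$ does not depend on the graph. The remaining terms add up to a number between $0$ and $\sum_{n\ge1}\gamma_nh_n$. Since $0\le p\le1$, we have $\gamma_{2n}\le q\gamma_{2n-1}$. By (5) and $h_{2n}\le1/k$,

$$\gamma_{2n-1}h_{2n-1}+\gamma_{2n}h_{2n}\le\frac{\gamma_{2n-1}}k\Big(\max\{1,\,q+\tfrac12\}+\frac1N\Big).$$

Summing over $n$ gives the upper bound.

For the lower bound, fix $n\ge1$. The quantity $\|\Pi P^n\|_F^2/N$ is the mean squared distance of the rows of $P^n$ from their average.

On $H_1$, all follower rows are identical and there are only $o(N)$ other rows. So this quantity tends to $0$.

On $H_0$, a walk from a follower alternates between the hubs and the followers of its group for $n$ steps, with probability $1-o(1)$. Its law is thus within $o(1)$ in total variation of the uniform law on the $k$ hubs for odd $n$, and on the followers for even $n$. The average row has Euclidean norm $o(1)$, because the number of groups diverges. So the quantity tends to $1/k$ for odd $n$ and to $0$ for even $n$.

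Since $\gamma_n\le q^n$, dominated convergence completes the proof. ∎

## 6 What is settled and what is not

For every fixed $\rho<1$, topology changes the dimensionality of the fleet (2) by an amount that does not vanish as the fleet grows. This holds for the linear response and for every saturating one. The worst case has order $(1-\rho)/k$. The $1/N$ rate proposed in [1] is recovered when all degrees are proportional to $N$, by the upper bound in Theorem 2.

This does not conflict with the small spreads measured in [1]. A strong daily signal increases $V$ in (7) and so narrows the interval. A real difference can also be smaller than the variation between noise seeds. We report no simulations, and our theorems concern stationary moments.

Some cases remain open. Model (2) has no state of charge, no separate self term and no feedback from demand to price, and its errors are Gaussian and independent over time. For the Laplacian form (3) we disprove topology independence, but do not find the extremal graphs. Under saturation with $q>\frac12$, the leading constant is determined only within the factor $q+\frac12<\frac32$.
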